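\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
   \newtheorem{thm}{Theorem}[section]
   \newtheorem{prop}[thm]{Proposition}
   \newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
   \newtheorem{rem}[thm]{Remark}

\newcommand{\m}{\underline{m}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\fM}{\mathfrak m}

\begin{document}
\title[A contact form for fibered Seifert multilinks]
{A short proof of Ishikawa's theorem on contact structures of fibered
Seifert multilinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishikawa proved that a fibered Seifert multilink in a positively twisted
Seifert fibered homology $3$-sphere has a Stein fillable compatible contact
structure if its orientation is canonical, and an overtwisted one otherwise.
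We derive both statements from one formula for a compatible contact form.
The filling is a Milnor fiber, and the overtwisted disk is located by the
intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction}

A $1$-form $\alpha$ on an oriented $3$-manifold is a positive contact form if
$\alpha\land d\alpha>0$, and its kernel is then a contact structure. By the
work of Thurston and Winkelnkemper~\cite{tw} and Giroux~\cite{giroux}, a
fibered link determines a contact structure, said to be compatible with it.
The same holds for a fibered multilink, where the fiber surface may approach
a link component in several sheets~\cite{behm, ishikawa}. One would like to
read off from the multilink whether this structure is fillable or overtwisted.

Ishikawa did this for {\it Seifert multilinks}, that is, multilinks made of
fibers of a Seifert fibered homology $3$-sphere $\Sigma(a_1,\ldots,a_k)$, when
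$a_1\cdots a_k>0$. The orientation of such a multilink is {\it canonical} if
its components all run in the direction of the Seifert fibers, or all run
against it. Our aim is a short proof of his main theorem.

\begin{thm}[{Ishikawa~\cite[Theorem~1.1]{ishikawa}}]\label{main}
Suppose $a_1\cdots a_k>0$, and let $\xi$ be the contact structure compatible
with a fibered Seifert multilink in $\Sigma(a_1,\ldots,a_k)$. Then $\xi$ is
Stein fillable if the orientation of the multilink is canonical, and
overtwisted if it is not.
\end{thm}

The proof rests on the form
\begin{equation}\label{alpha}
   \alpha=f\lambda+(1-f^2)\,d\theta.
\end{equation}
Here $\lambda$ is a contact form whose Reeb orbits are the Seifert fibers and
$\theta$ is the fibration of the multilink. The function $f$ equals $1$ except
near the components running against the Seifert fibers, where it drops steeply
to $-1$. A three-line computation shows that $\alpha$ is a compatible contact
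form. If $f\equiv 1$, a Milnor fiber fills $\ker\alpha$. Otherwise the integral
of $\alpha$ over a meridian changes sign as $f$ goes from $0$ to $1$, and this
produces an overtwisted disk.

The geometric plan, a Reeb flow along the Seifert fibers together with a Lutz
twist (cf.~\cite{lutz}) at each reversed component, is Ishikawa's.
In~\cite{ishikawa}, and again in~\cite{ishikawa2}, he constructs a form over the
punctured base with prescribed boundary behavior, extends it over each solid
torus, and isotopes the fiber surfaces there, distinguishing cases by signs and
framings. For Stein fillability he invokes a theorem of Colin and
Honda~\cite[Theorem~4.2]{ch} on periodic monodromies. For ordinary links one
can also combine that theorem with the right-veering criterion of Honda, Kazez
and Mati\'c~\cite{hkm}. Our proof uses neither result. It involves no gluing
along prescribed slopes, no framings and no isotopy of fiber surfaces, and it
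treats singular fibers and arbitrary multiplicities at no extra cost.

Several ingredients are classical. The description of $\Sigma(a_1,\ldots,a_k)$
as the link of a Brieskorn--Hamm singularity, and the resulting fibration
$\theta$, come from~\cite{nr} and~\cite[\S\S 7, 11]{en}. Contact forms with
periodic Reeb flow on Brieskorn manifolds go back to Lutz and
Meckert~\cite{lm}, and were related to open books in~\cite{kn, on}. The filling
by a Milnor fiber is recalled by Caubel, N\'emethi and
Popescu-Pampu~\cite[\S 1]{cnp}, who prove that the Milnor open book of any
holomorphic function with an isolated singularity is compatible with the
complex tangencies. We include proofs of the parts we need. The contribution of
this paper is the formula~\eqref{alpha} and its use in Section~4.1.

Section~2 collects the definitions. In Section~3 we write down $\lambda$ and
$\theta$. In Section~4 we study the form~\eqref{alpha} and prove
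Theorem~\ref{main}.

\section{Preliminaries}

\subsection{Seifert fibered homology $3$-spheres}

Our conventions are those of~\cite{en, ishikawa}. Put $A=a_1\cdots a_k>0$ and
$\sigma_i=A/a_i$. Let $\mathcal S$ be a sphere with $k$ open disks removed. In
$\mathcal S\times S^1$, let $H$ be an oriented $S^1$-fiber and let
$Q_1,\ldots,Q_k$ be the components of $-\bd\mathcal S\times\{1\}$. The manifold
$\Sigma=\Sigma(a_1,\ldots,a_k)$ is obtained by attaching solid tori with
meridians $a_iQ_i+b_iH$, where the integers $b_i$ satisfy
\begin{equation}\label{euler}
   \sum_{i=1}^k \frac{b_i}{a_i}=\frac1A .
\end{equation}
This forces the $a_i$ to be pairwise coprime, and different solutions $(b_i)$
correspond to different trivializations of $\mathcal S\times S^1$. The core of
the $i$-th solid torus is denoted by $S_i$.

An even number of the $a_i$ are negative. Changing the sign of $(a_i,b_i)$ for
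these indices affects neither~\eqref{euler} nor the manifold with its oriented
fibers. So we assume that all $a_i$ are positive, and we orient $S_i$ as a
fiber. A regular fiber may be added to the list of cores, with
$(a_i,b_i)=(1,0)$. Hence we may assume $k\geq 2$ and write any Seifert multilink
as
\[
   L(\m)=m_1S_1\cup\cdots\cup m_nS_n,\qquad 1\leq n\leq k,\quad
   m_i\in\Z\setminus\{0\}.
\]
The underlying link is denoted by $L$. The component $m_iS_i$ is {\it positive}
or {\it negative} according to the sign of $m_i$, and is oriented as $S_i$ or
$-S_i$ accordingly. Thus the orientation is canonical exactly when all $m_i$
have the same sign.

\subsection{Fibered multilinks and contact structures}

A {\it fibration} of $L(\m)$ is a fiber bundle
$\theta:\Sigma\setminus L\to\R/2\pi\Z$ which near each $S_i$ has the form
$m_i\arg w+l_is$, for some $l_i\in\Z$ and some oriented tubular coordinates
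$(w,s)\in D^2\times S^1$. So $|m_i|$ sheets of a fiber surface meet along $S_i$,
and they induce the orientation of $m_iS_i$. The multilink is {\it fibered} if
it has a fibration. A positive contact form $\alpha$, or its kernel, is
{\it compatible} with the fibration if $\alpha$ is positive on each oriented
component $m_iS_i$ and $d\alpha$ is a positive area form on the fibers of
$\theta$. The last condition reads $d\theta\land d\alpha>0$ on
$\Sigma\setminus L$.

Two standard facts give a meaning to ``the'' compatible contact structure in
Theorem~\ref{main}. First, the multiplicities determine the homotopy class of
$\theta$, since the meridians generate $H_1(\Sigma\setminus L)$, and homotopic
fibrations of a link exterior are isotopic (\cite{waldhausen},
cf.~\cite[\S 4]{en}). Second, each fibration has a compatible contact structure,
unique up to isotopy~\cite[Theorem~1.7]{behm}. It is therefore enough to examine
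one compatible form for one fibration.

A contact structure is {\it overtwisted} if some embedded disk is tangent to it
at every boundary point. It is {\it Stein fillable} if it is contactomorphic to
the field of complex tangencies of a regular level set of an exhausting strictly
plurisubharmonic function on a Stein surface.

\section{Seifert multilinks in Brieskorn--Hamm manifolds}

\subsection{An invariant contact form}

Define $F:\C^k\to\C^{k-2}$ by
\[
   F(z)=\bigl(z_j^{a_j}-z_1^{a_1}-jz_2^{a_2}\bigr)_{j=3,\ldots,k},
\]
and set $V=F^{-1}(0)\setminus\{0\}$ and $M=V\cap S^{2k-1}$. For $k=2$ this gives
$M=S^3$. For any $i\ne j$, the system $F=0$ is linearly equivalent to one
expressing each of the other powers $z_l^{a_l}$ as a linear combination of
$z_i^{a_i}$ and $z_j^{a_j}$. So at a point of $V$ at most one coordinate
vanishes. If we choose $i,j$ so that the other coordinates are non-zero there,
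we see that $F$ is a submersion at this point and that $(z_i,z_j)$ is a local
holomorphic chart of $V$.

The group $\C^*$ acts on $V$ by
$t\cdot z=(t^{\sigma_1}z_1,\ldots,t^{\sigma_k}z_k)$. The norm of $t\cdot z$ has
positive derivative in $|t|$, so $V$ is transverse to $S^{2k-1}$. Thus $M$ is a
closed $3$-manifold with a circle action, whose generating vector field we call
$X$. Since $|z|^2$ is strictly plurisubharmonic, the form
$\lambda_0=\sum_j(x_j\,dy_j-y_j\,dx_j)$ restricts to a contact form on $M$. Its
kernel $\xi_0$ is the field of complex tangencies. The form $\lambda_0$ is
invariant under the circle action and $\lambda_0(X)=\sum_j\sigma_j|z_j|^2>0$.
On $M$ we put
\[
   \lambda=\frac{\lambda_0}{\lambda_0(X)},\qquad \Omega=\lambda\land d\lambda,
\]
and we orient $M$ by $\Omega$. As $\lambda$ is invariant and $\lambda(X)=1$,
Cartan's formula gives $\iota_Xd\lambda=0$. Therefore
\begin{equation}\label{reeb}
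   \beta\land d\lambda=\beta(X)\,\Omega\qquad\text{for every $1$-form $\beta$.}
\end{equation}

Along $M\cap\{z_i=0\}$, the differential $dz_i$ vanishes on $X$ but not on
$TV=\C X\oplus\xi_0$. So it is a complex linear isomorphism on $\xi_0$. In other
words, $z_i$ is a positively oriented normal coordinate for the curve
$M\cap\{z_i=0\}$, oriented by $X$.

\begin{lemma}[{\cite{nr, en}}]\label{model}
As an oriented manifold with oriented fibers, $M$ is $\Sigma(a_1,\ldots,a_k)$,
and $S_i=M\cap\{z_i=0\}$.
\end{lemma}

\begin{proof}
Consider the surjection $p:M\to\C P^1$, $p(z)=[z_1^{a_1}:z_2^{a_2}]$. If
$p(z)=p(z')$, then for some $t\in\C^*$ the $j$-th coordinates of $t\cdot z$ and
$z'$ differ by an $a_j$-th root of unity for every $j$. By the Chinese remainder
theorem, these roots are the powers $\zeta^{\sigma_j}$ of a single $A$-th root of
unity $\zeta$. So $z'=(\zeta t)\cdot z$, and $|\zeta t|=1$ because $|z|=|z'|$.
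Thus the fibers of $p$ are the circle orbits, and each $M\cap\{z_i=0\}$ is one of
them.

Away from these $k$ orbits $p$ is a submersion, and the action is free because
$\gcd(\sigma_1,\ldots,\sigma_k)=1$. Removing invariant tubular neighborhoods of
them thus leaves $\mathcal S\times S^1$. It carries the product orientation, as
$dp$ is complex linear on $\xi_0$. Near $\{z_i=0\}$ the map $p$ is
$z_i^{a_i}/z_j^{a_j}$, $j\ne i$, in an affine chart of $\C P^1$. So the $i$-th
meridian is $\fM_i=a_iQ_i+b_iH$ for some $b_i\in\Z$. In
$H_1(\mathcal S\times S^1;\Q)$ we have $\sum_iQ_i=0$, and hence
$\sum_i\fM_i/a_i=(\sum_ib_i/a_i)H$. Taking the winding number of $z_1$ on both
sides gives $1/a_1=\sigma_1\sum_ib_i/a_i$, which is~\eqref{euler}.
\end{proof}

From now on we identify $\Sigma$ with $M$. For small $\ve>0$ the sets
\[
   U_i=\{z\in\Sigma \,;\, |z_i|^2\leq\ve\}
\]
are disjoint invariant solid tori $D^2\times S^1$, with $z_i$ as the first
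coordinate. Decreasing $\ve$, we may assume that $X$ is positively transverse to
the disks $D^2\times\{s\}$. Then $d\lambda=\iota_X\Omega$ is positive on these
disks.

\subsection{The fibration of a Seifert multilink}

Given $L(\m)$, set
\[
   \theta=\sum_{i=1}^n m_i\arg z_i:\Sigma\setminus L\to\R/2\pi\Z,
   \qquad N=d\theta(X)=\sum_{i=1}^n m_i\sigma_i .
\]
If $N\ne0$, then $\theta$ is a fibration of $L(\m)$. Indeed, the flow of $X$
provides local trivializations. Moreover, on $U_i\setminus S_i$ we have
$\theta=m_i\arg z_i+l_is+g$ with $l_i\in\Z$ and $g:U_i\to\R$ smooth, and the
coordinate $w=z_i\exp(\sqrt{-1}\,g/m_i)$ absorbs $g$.

\begin{lemma}\label{positive}
It suffices to prove Theorem~\ref{main} when $N>0$.
\end{lemma}

\begin{proof}
Suppose first that $L(\m)$ is fibered and $N=0$. Then both signs occur among the
$m_i$. We show that $L$ is a Hopf link (cf.~\cite[Theorem~11.2]{en}). Let $E$ be
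its exterior and $P\subset E$ a component of a fiber surface. A regular orbit $H$
of the circle action is central in $\pi_1(E)$, and it is non-trivial because
$z_1$ winds $\sigma_1$ times along it. The fibration is homotopic to $\theta$, so
it has degree $N=0$ on $H$, and $H$ lies in the free group $\pi_1(P)$. Hence $P$
is an annulus. Now $E$ is an orientable annulus bundle over a circle with
disconnected boundary, so $E=T^2\times[0,1]$. Thus $L=S_1\cup S_2$ consists of
the cores of a genus one Heegaard splitting of a homology sphere, that is, $L$ is
a Hopf link in $S^3$.

The linking number of $S_1$ and $S_2$ is positive, since $\arg z_1$ increases
along $S_2$. We may therefore regard $L(\m)$ as the multilink
$m_1S_1\cup m_2S_2$ in either $\Sigma(1,1)$ or $\Sigma(1,2)$, where its
orientation is still not canonical. The corresponding values of $N$ are
$m_1+m_2$ and $2m_1+m_2$, and one of them is non-zero.

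Finally, complex conjugation on $\C^k$ preserves $\Sigma$ and $\Omega$ and changes
$\theta$ to $-\theta$. It identifies $L(\m)$ with $L(-\m)$, and so reduces the
case $N<0$ to the case $N>0$.
\end{proof}

\section{The compatible contact structure}

\subsection{Construction of the contact form}

\begin{prop}\label{form}
Suppose $N>0$. There is a smooth function $f:\Sigma\to[-1,1]$ for which
$\alpha=f\lambda+(1-f^2)\,d\theta$ extends smoothly over $L$ and satisfies the
following:
\begin{itemize}
\item[(1)] $\alpha=\lambda$ outside the tubes $U_i$ of the negative components.
\item[(2)] $\alpha$ is a positive contact form compatible with $\theta$.
\item[(3)] The tube $U_i$ of each negative component contains an overtwisted
disk of $\ker\alpha$.
\end{itemize}
\end{prop}

\begin{rem}
This takes the place of~\cite[Proposition~4.1]{ishikawa}. Adding a multiple of
$d\theta$ is the device of~\cite{tw}. The point of writing the twist in terms of
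$\lambda$ and $d\theta$, instead of meridian and longitude coordinates, is that
the contact condition and the transversality to the fiber surfaces then follow
from the same inequalities~\eqref{steep}.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{form}]
Consider a tube $U_i$ with $m_i<0$, and write $z_i=x+\sqrt{-1}\,y$ and
$\rho=|z_i|^2$. The form $\eta=d\theta-m_i\,d\arg z_i$ is smooth on $U_i$, and
hence so are
\[
   \rho\,d\theta=m_i(x\,dy-y\,dx)+\rho\,\eta,\qquad
   d\theta\land d\rho=-2m_i\,dx\land dy+\eta\land d\rho .
\]
Since $m_i<0$ and $d\rho=0$ along $S_i$, the $3$-form
$d\theta\land d\rho\land\lambda$ is positive along $S_i$. After decreasing $\ve$,
it is at least $c\,\Omega$ on $U_i$ for a constant $c>0$. Choose a smooth
non-decreasing function $\chi:[0,\ve]\to[-1,1]$ with
\[
   \chi(0)=-1,\qquad \chi=1\text{ near }\ve,\qquad
   \chi'>N/c\ \text{ wherever }\chi\leq0 .
\]
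Put $f=\chi(\rho)$ on each such tube and $f=1$ elsewhere. Then (1) holds, and in
particular $\alpha=\lambda$ near the positive components. Near a negative
component $1-f^2$ is a smooth multiple of $\rho$, so $\alpha$ is smooth there and
equals $-\lambda$ at the points of $S_i$. Thus $\alpha$ is positive on every
oriented component $m_iS_i$.

To prove (2), define the smooth function $h$ on $\Sigma$ by
$d\theta\land df\land\lambda=h\,\Omega$. By the choice of $\chi$ we have $h\geq0$
everywhere and $h>N$ wherever $f\leq0$. Hence
\begin{equation}\label{steep}
   h\geq0\qquad\text{and}\qquad h+Nf>0\qquad\text{on }\Sigma.
\end{equation}
From $d\alpha=df\land\lambda+f\,d\lambda-2f\,df\land d\theta$ and~\eqref{reeb} we
obtain, on $\Sigma\setminus L$,
\begin{align*}
   d\theta\land d\alpha&=(h+Nf)\,\Omega,\\
   \lambda\land d\alpha&=f(1+2h)\,\Omega,\\
   \alpha\land d\alpha&=\bigl(f^2(1+2h)+(1-f^2)(h+Nf)\bigr)\,\Omega .
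\end{align*}
The last equality holds on all of $\Sigma$ by continuity, and its coefficient is a
convex combination of two positive numbers. So $\alpha$ is a positive contact
form, and the first equality shows that it is compatible with $\theta$.

To prove (3), return to a tube $U_i$ with $m_i<0$. For $0<r\leq\ve$, let $T_r$ be
the torus $\{\rho=r\}$ and let $D_r$ be the part of a fixed disk
$D^2\times\{s\}$ where $\rho\leq r$. On $T_r$ the function $f$ is constant, and
$d\lambda$ restricts to zero because $X$ is tangent to $T_r$. So $\alpha|_{T_r}$
is closed. Its period on the meridian is
\[
   \int_{\bd D_r}\alpha
   =\chi(r)\int_{D_r}d\lambda+2\pi m_i\bigl(1-\chi(r)^2\bigr).
\]
This is negative when $\chi(r)=0$ and positive when $\chi(r)=1$. Fix an $r$ with
$0<\chi(r)<1$ at which it vanishes. On $T_r$ we have
\[
   \alpha(X)=f+N(1-f^2)>0 .
\]
Hence $\alpha|_{T_r}$ has no zeros, and its periods form a group $q\Z$ with
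$q\ne0$. Integrating it gives a fibration $T_r\to\R/q\Z$ of degree zero on the
meridian. A fiber $\gamma$ is then a meridian tangent to $\ker\alpha$.

Span $\gamma$ by an embedded disk $D\subset\{\rho\leq r\}$ transverse to $T_r$.
Along $\gamma$, the planes $TD$ and $\ker\alpha$ both contain $T\gamma$ and are
both transverse to $T_r$. At each point the planes with these two properties form
an affine line, so we can tilt a collar of $\bd D$, keeping $\gamma$ fixed, until
$TD=\ker\alpha$ along $\gamma$. Then $D$ is an overtwisted disk.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

It remains to fill $\xi_0=\ker\lambda$, which is done by the usual smoothing
argument (cf.~\cite[\S 1]{cnp}).

\begin{lemma}\label{stein}
The contact structure $\xi_0$ on $\Sigma$ is Stein fillable.
\end{lemma}

\begin{proof}
By Section~3.1, $0$ is a regular value of $F|_{S^{2k-1}}$, and hence so is every
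$v$ in a small ball about $0$. The manifolds $F^{-1}(v)\cap S^{2k-1}$, with their
complex tangencies, form a smooth family of closed contact manifolds over this
ball. By Gray's stability theorem~\cite{gray} they are all contactomorphic. By
Sard's theorem we may take $v$ to be a regular value of $F$ as well. Then
$F^{-1}(v)$ is a closed complex submanifold of $\C^k$, so it is a Stein surface,
and $F^{-1}(v)\cap S^{2k-1}$ is a regular level set of the exhausting strictly
plurisubharmonic function $|z|^2$ on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{positive} we may assume $N>0$, so that some $m_i$ is positive. Take
$\xi=\ker\alpha$ with $\alpha$ as in Proposition~\ref{form}. If the orientation is
canonical, there is no negative component. Then $\alpha=\lambda$, and $\xi$ is
Stein fillable by Lemma~\ref{stein}. Otherwise there is a negative component, and
$\xi$ is overtwisted by Proposition~\ref{form}\,(3).
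\end{proof}

\begin{thebibliography}{99}
\bibitem{behm} K.~L.~Baker, J.~B.~Etnyre and J.~Van Horn-Morris,
   {\it Cabling, contact structures and mapping class monoids},
   J. Differential Geom. {\bf 90} (2012), 1--80; arXiv:1005.1978.
\bibitem{cnp} C.~Caubel, A.~N\'emethi and P.~Popescu-Pampu,
   {\it Milnor open books and Milnor fillable contact $3$-manifolds},
   Topology {\bf 45} (2006), 673--689; arXiv:math/0409160.
\bibitem{ch} V.~Colin and K.~Honda,
   {\it Reeb vector fields and open book decompositions},
   J. Eur. Math. Soc. {\bf 15} (2013), 443--507; arXiv:0809.5088.
\bibitem{en} D.~Eisenbud and W.~Neumann,
   {\it Three-dimensional link theory and invariants of plane curve singularities},
   Ann. of Math. Stud. 110, Princeton Univ. Press, 1985.
\bibitem{giroux} E.~Giroux,
   {\it G\'eom\'etrie de contact: de la dimension trois vers les dimensions
   sup\'erieures}, Proc. ICM (Beijing, 2002), Vol.~II, 405--414.
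\bibitem{gray} J.~W.~Gray,
   {\it Some global properties of contact structures},
   Ann. of Math. {\bf 69} (1959), 421--450.
\bibitem{hkm} K.~Honda, W.~H.~Kazez and G.~Mati\'c,
   {\it Right-veering diffeomorphisms of compact surfaces with boundary},
   Invent. Math. {\bf 169} (2007), 427--449.
\bibitem{ishikawa} M.~Ishikawa,
   {\it Compatible contact structures of fibered Seifert links in homology
   $3$-spheres}, arXiv:0904.0837.
\bibitem{ishikawa2} M.~Ishikawa,
   {\it Compatible contact structures of fibered positively-twisted graph
   multilinks in the $3$-sphere}, arXiv:1006.4414.
\bibitem{kn} O.~van Koert and K.~Niederkr\"uger,
   {\it Open book decompositions for contact structures on Brieskorn manifolds},
   Proc. Amer. Math. Soc. {\bf 133} (2005), 3679--3686; arXiv:math/0405029.
\bibitem{lutz} R.~Lutz,
   {\it Structures de contact sur les fibr\'es principaux en cercles de dimension
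   trois}, Ann. Inst. Fourier {\bf 27} (1977), no.~3, 1--15.
\bibitem{lm} R.~Lutz and C.~Meckert,
   {\it Structures de contact sur certaines sph\`eres exotiques},
   C. R. Acad. Sci. Paris S\'er. A {\bf 282} (1976), 591--593.
\bibitem{nr} W.~D.~Neumann and F.~Raymond,
   {\it Seifert manifolds, plumbing, $\mu$-invariant and orientation reversing maps},
   Lecture Notes in Math. 664, Springer, 1978, 163--196.
\bibitem{on} F.~\"Ozt\"urk and K.~Niederkr\"uger,
   {\it Brieskorn manifolds as contact branched covers of spheres},
   arXiv:math/0509660.
\bibitem{tw} W.~P.~Thurston and H.~E.~Winkelnkemper,
   {\it On the existence of contact forms},
   Proc. Amer. Math. Soc. {\bf 52} (1975), 345--347.
\bibitem{waldhausen} F.~Waldhausen,
   {\it On irreducible $3$-manifolds which are sufficiently large},
   Ann. of Math. {\bf 87} (1968), 56--88.
\end{thebibliography}
\end{document}
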